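\documentclass[leqno, notitlepage]{amsart}
\usepackage{amssymb}

\newcommand{\se}{\section}
\newcommand{\sus}{\subsection}
\newcommand{\sss}{\subsubsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\kk}{\mathbf k}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\bG}{\overline{\mathcal G}}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ca}{\check\alpha}
\newcommand{\cb}{\check\beta}
\newcommand{\ct}{\check\theta}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Corollary B}

\numberwithin{equation}{section}

\begin{document}

\title[Minimal degenerations without the Levi Lemma]
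{Minimal degenerations in the affine Grassmannians
without the Levi Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Malkin, Ostrik and Vybornov
on minimal degenerations in simply-laced affine Grassmannians.
The product of the expected singularity with an affine space is
embedded in the Schubert variety by a formula, and is open there
because it has full dimension. The pairs of coweights that occur
are read off from one inequality between lengths.
\end{abstract}

\maketitle

\se{Introduction}

\sus{} Two orbits of an algebraic group form a
\emph{minimal degeneration} if they are adjacent in the closure
order. The singularity of the larger orbit closure along the smaller
orbit was determined by H.~Kraft and C.~Procesi \cite{KP} for the
nilpotent orbits of classical Lie algebras, and by M.~Brion and
P.~Polo \cite{BP} for certain Schubert varieties.

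\sus{} Let $\kk$ be an algebraically closed field of characteristic
$0$, let $G$ be a simple algebraic group over $\kk$, and write
$\GG_\la$ for the $G[[z]]$-orbits in its affine Grassmannian.
Our purpose is to simplify the proof of the following theorem of
A.~Malkin, V.~Ostrik and M.~Vybornov \cite{MOV}.

\begin{theoremA}
Let $G$ be simply laced and let $\GG_\la\subset\bG_\mu$ be a minimal
degeneration. Every point of $\GG_\la$ has a Zariski neighborhood in
$\bG_\mu$ of the form $\A^d\times Y$, meeting $\GG_\la$ in
$\A^d\times\{0\}$. Here $Y$ is a Kleinian singularity of type $A$, or
else the closure of the minimal nilpotent orbit of the Lie algebra
attached to a connected subdiagram of the Dynkin diagram of $G$.
\end{theoremA}

Theorem \ref{main} says which $Y$ occurs, and identifies it with the
whole transverse slice considered in \cite{MOV}.

\sus{} The proof in \cite{MOV} has four parts. Transverse slices are
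constructed, and their irreducibility is deduced from the normality of
affine Schubert varieties. A ``Levi Lemma'' moves the slice to the
affine Grassmannian of a smaller group. Stembridge's classification
\cite{St} leaves two cases. These are then recognized using results of
Mirkovi\'c--Vybornov, Brieskorn--Slodowy and Beilinson--Drinfeld.
Some of these parts have since been shortened. P.~Bieker and T.~Richarz
\cite[\S\S4--5]{BR} derive the Levi Lemma in a few lines from the
properties of slices, which they again obtain using normality.
J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi
\cite[Example 2.2]{KWWY} write down the Kleinian slice as a family of
$2\times2$ matrices.

\sus{} Here the first two parts are dropped, and the other two are
proved directly. We start from the model $Y$ rather than from the slice.
The big cell of the loop group shows that a certain map
$\A^d\times Y\to\bG_\mu$ is a locally closed embedding. The dimensions
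agree, so it is an open embedding. Thus we need no prior knowledge of
slices, no normality theorem, and no second affine Grassmannian.
Stembridge's list, in the simply-laced case, follows from the remark
that $\mu$ is a shortest vector in the interval $\la<\nu\le\mu$.
All that we quote about affine Grassmannians is stated in \ref{facts}.

The formulas for the embeddings are not new. The matrix in \ref{sl2} is
that of \cite{KWWY}, up to conventions. The map
$e\mapsto\exp(z^{-1}e)$ is the usual link between nilpotent orbits and
affine Grassmannians, cf.\ \cite[\S2.3]{Zhu}. T.~Haines and T.~Richarz
\cite[\S8]{HR} combine it with a dimension count and normality to
describe a neighborhood of the base point in a twisted case. Charts of
the form cell $\times$ slice go back to D.~Kazhdan and G.~Lusztig
\cite[Lemma A.4]{KL}, and the Levi Lemma is itself proved by comparing
dimensions. Our contribution is to make that comparison in $\bG_\mu$,
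whose irreducibility is automatic, and to supply the length argument.

\sus{} The same ingredients recover, for $G$ of any type, a theorem of
S.~Evens and I.~Mirkovi\'c \cite{EM} which was reproved in \cite{MOV}.

\begin{theoremB}
The variety $\bG_\mu$ is singular at every point outside $\GG_\mu$.
\end{theoremB}

For this we borrow from G.~Pappas and R.~Zhou \cite{PZ} the idea of
detecting the singularity by a tangent vector in the Cartan direction.

\sus{} Section \ref{prelim} fixes notation. Section \ref{ChartSection}
contains the ``Chart Lemma'', and Section \ref{StemSection} the
combinatorics. Theorem A is proved in Section \ref{ProofSection}, and
Corollary B in Section \ref{SmoothSection}.

\se{Preliminaries}\label{prelim}

\sus{Notation}

\sss{} Varieties are reduced and irreducible. Choose a maximal torus $T$
in a Borel subgroup of $G$, and put $\fg=\Lie G$. We use the following
notation.
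\begin{enumerate}
\item $\al_i$ and $\ca_i$, $i\in I$, are the simple roots and coroots,
and $2\rho$ is the sum of the positive roots. For a root $\beta$,
$\phi_\beta\colon SL_2\to G$ is the associated homomorphism. Its kernel
is contained in $\{\pm1\}$.
\item A coweight is an element $\nu\in\Hom(\kk^*,T)$. We put
$\nu_i=\langle\al_i,\nu\rangle$, so $\nu$ is dominant when all
$\nu_i\ge0$.
\item $\la\le\mu$ means that $\mu-\la$ is a sum of simple coroots. The
set of $i$ such that $\ca_i$ occurs in this sum is $\supp(\mu-\la)$.
\item For a connected subdiagram $J\subseteq I$, $G_J\subseteq G$ is the
simple subgroup generated by the $\phi_{\al_j}(SL_2)$, $j\in J$. Its Lie
algebra is $\fg_J$, its highest root is $\theta_J$, and $\ct_J$ is the
coroot of $\theta_J$.
\end{enumerate}

\sss{} Fix a Weyl group invariant Euclidean product on the real span of
the coweights. Then $2(\nu,\ca_j)=\nu_j|\ca_j|^2$, whence
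\begin{equation}\label{length}
|\nu\pm\ca_j|^2=|\nu|^2+(1\pm\nu_j)\,|\ca_j|^2 .
\end{equation}
Fix also an embedding $G\subseteq SL_r$ in which $T$ is diagonal, with
diagonal entries $\chi_1,\dots,\chi_r$.

\sus{Affine Grassmannians}

\sss{} Put $O=\kk[[z]]$ and $K=\kk((z))$. We regard $G(K)$ as an
ind-affine group ind-scheme. It has closed subgroups $G(O)$ and
$$
L^{<0}G=\{g\in G(\kk[z^{-1}]) : g(\infty)=1\}.
$$
A coweight $\la$ gives an element $z^\la\in T(K)$. Its image in
$\GG=G(K)/G(O)$ is again denoted by $\la$, and $\GG_\la=G(O)\cdot\la$.
The group $\kk^*$ acts on $G(K)$ and on $\GG$ by the \emph{rotations}
$g(z)\mapsto g(sz)$. They fix the points $\la$ and preserve the orbits
$\GG_\la$.

\sss{}\label{facts} We use two standard facts; see
\cite[\S2.1, \S2.3]{Zhu}, and also \cite[Lemme 2.1]{NP} for the second.
\begin{enumerate}
\item[(a)] The $G(O)$-orbits are the $\GG_\mu$ with $\mu$ dominant. The
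closure $\bG_\mu$ is a projective variety of dimension
$\langle2\rho,\mu\rangle$, and is the disjoint union of the $\GG_\la$
with $\la\le\mu$ dominant.
\item[(b)] (The big cell.) The multiplication
$G(O)\times L^{<0}G\to G(K)$ and the map $L^{<0}G\to\GG$,
$g\mapsto g\cdot0$, are open embeddings.
\end{enumerate}

\sus{Kleinian and minimal singularities}

\sss{} The Kleinian singularity of type $A_p$ is the surface
$$
Y_p=\{(a,b,c)\in\kk^3 : bc=a^{p+1}\}.
$$
The invariants $a=uv$, $b=u^{p+1}$, $c=v^{p+1}$ identify it with
$\kk^2/(\Z/(p+1))$.

\sss{} Let $J$ be connected and let $e_J\in\fg_J$ be a root vector for
$\theta_J$. The minimal singularity of type $J$ is the cone
$\bO_{\min}(\fg_J)$, the closure of the $G_J$-orbit of $e_J$. We recall
why
\begin{equation}\label{dimmin}
\dim\bO_{\min}(\fg_J)=\langle2\rho,\ct_J\rangle .
\end{equation}
Since $e_J$ is a highest weight vector, the tangent space $[\fg_J,e_J]$
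is the direct sum of $\kk e_J$ and the lines $[\fg_{-\al},e_J]$, where
$\al$ runs over the positive roots of $\fg_J$ with
$\langle\al,\ct_J\rangle\neq0$. As $\theta_J$ is dominant and long in
$\fg_J$, this pairing is $2$ for $\al=\theta_J$ and $1$ for the other
such $\al$. So the dimension is $\langle2\rho_J,\ct_J\rangle$, where
$2\rho_J$ is the sum of the positive roots of $\fg_J$. Finally,
$2\rho_J$ and $2\rho$ both take the value $2$ on each $\ca_j$, $j\in J$.

\se{The Chart Lemma}\label{ChartSection}

\sus{}\label{groups} For a dominant coweight $\la$ consider the groups
$$
H=z^\la\,L^{<0}G\,z^{-\la}\qquad\text{and}\qquad N=H\cap G(O).
$$
Both are stable under rotations. Translating the big cell by $z^\la$, we
see that $h\mapsto h\cdot\la$ is an open embedding $H\to\GG$.

An element $n$ of $G(K)$ lies in $N$ exactly when each entry
$(n-1)_{ij}$ is a polynomial in $z$ of degree less than
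$\langle\chi_i-\chi_j,\la\rangle$ (and so is zero if this number is
$\le0$). Hence $N$ is a finite dimensional unipotent group, with Lie
algebra
$$
\bigoplus_{\al>0}\ \bigoplus_{0\le l<\langle\al,\la\rangle}z^l\fg_\al .
$$
As a variety, $N$ is therefore an affine space of dimension
$\langle2\rho,\la\rangle$.

\sus{}\label{chart} To find the singularity of $\bG_\mu$ at $\la$ it is
now enough to exhibit sufficiently many loops.

\begin{lemma}[Chart Lemma]
Let $\la\le\mu$ be dominant. Let $X\subset L^{<0}G\cap H$ be a closed
subvariety which contains $1$ and is stable under rotations. Assume that
$$
X\cdot\la\subseteq\bG_\mu\qquad\text{and}\qquad
\dim X=\langle2\rho,\mu-\la\rangle .
$$
Then:
\begin{enumerate}
\item[(i)] The map $N\times X\to\bG_\mu$, $(n,x)\mapsto nx\cdot\la$, is
an open embedding.
\item[(ii)] The preimage of $\GG_\la$ is $N\times\{1\}$.
\item[(iii)] The image of $\{1\}\times X$ is
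$(L^{<0}G\cdot\la)\cap\bG_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variety $N\times X$ is closed in $G(O)\times L^{<0}G$. By
\ref{facts}(b), multiplication is a locally closed embedding of it into
$G(K)$. This embedding factors through $H$, a group containing both $N$
and $X$. Composing with the open embedding $H\to\GG$, we obtain a
locally closed embedding $N\times X\to\GG$. Its image lies in $\bG_\mu$,
since $N\subset G(O)$, and has dimension
$\langle2\rho,\mu\rangle=\dim\bG_\mu$. A locally closed subvariety of
full dimension in a variety is open.

(ii) The preimage is $N$-stable, so it equals $N\times X'$ with
$1\in X'$. By (i) it is isomorphic to an open subset of $\GG_\la$, hence
is irreducible of dimension $\dim N$. So $X'$ is a point.

(iii) One inclusion is clear. Conversely, the rotations of a point
$p\in(L^{<0}G\cdot\la)\cap\bG_\mu$ tend to $\la$ as $s\to\infty$. The
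embedding (i) commutes with rotations, and its image is an open
neighborhood of $\la$. It follows that $p=nx\cdot\la$ for some
$(n,x)\in N\times X$, and that $n(sz)\to1$ as $s\to\infty$. The entries
of $n$ are polynomials in $z$, so $n=1$.
\end{proof}

\se{Minimal degenerations of coweights}\label{StemSection}

\sus{}\label{short} For dominant $\la<\mu$ we write $\mu\leadsto\la$ if
no dominant coweight lies strictly between them. By \ref{facts}(a) these
pairs index the minimal degenerations in $\GG$.

\begin{lemma}
If $\mu\leadsto\la$, then $|\mu|\le|\nu|$ for every coweight $\nu$,
dominant or not, with $\la<\nu\le\mu$.
\end{lemma}

\begin{proof}
The interval $\la<\nu\le\mu$ is finite. Among its shortest elements take
one, $\nu$, which is maximal for $\le$. Suppose that $\nu_j<0$ for some
$j$. Then $\langle\al_j,\mu-\nu\rangle>0$, so $\ca_j$ occurs in
$\mu-\nu$, and $\nu+\ca_j$ is still in the interval. By \eqref{length}
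it is no longer than $\nu$, contrary to our choice. So $\nu$ is
dominant, and $\nu=\mu$.
\end{proof}

\sus{}\label{Stem} The part of Stembridge's theorem
\cite[Theorem 2.8]{St} that we need follows. (Other short proofs of its
first assertion are known, among them one by R.~Steinberg.)

\begin{theorem}
Let $\mu\leadsto\la$ and $J=\supp(\mu-\la)$. Then $\mu-\la$ is a coroot;
in particular $J$ is connected. If $G$ is simply laced, then either
\begin{enumerate}
\item $\mu-\la$ is a simple coroot, or
\item $\mu-\la=\ct_J$, and $\la_j=0$ for all $j\in J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\delta=\mu-\la$. Lemma \ref{short} for $\nu=\la+\ca_j$ reads
\begin{equation}\label{key}
|\delta|^2+2(\la,\delta-\ca_j)\le|\ca_j|^2\qquad(j\in J).
\end{equation}
The second term is nonnegative, because $\la$ is dominant and
$\delta\ge\ca_j$.

Any $\gamma>0$ which is no longer than each simple coroot occurring in
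it is a coroot. Indeed, since $(\gamma,\gamma)>0$, there is
$j\in\supp\gamma$ with $\gamma_j\ge1$. If $\gamma_j\ge2$, then
$|\gamma-\ca_j|^2\le0$ by \eqref{length}, so $\gamma=\ca_j$. If
$\gamma_j=1$, then $\gamma-\ca_j>0$ is the image of $\gamma$ under a
simple reflection, and we conclude by induction on the height. In
particular $\delta$ is a coroot.

Now let $G$ be simply laced and $\delta$ not simple, so that $J$ has at
least two elements. Then $|\delta|=|\ca_j|$, and \eqref{key} gives
$(\la,\delta-\ca_j)=0$ for all $j\in J$. Each $\ca_i$, $i\in J$, occurs
in $\delta-\ca_j$ for $j\ne i$. Hence $\la_i=0$ and
$\delta_i=\mu_i\ge0$ for all $i\in J$. So $\delta$ is a dominant coroot
of the simply-laced simple group $G_J$, and $\ct_J$ is the only one.
\end{proof}

\se{Minimal degenerations of $G(O)$-orbits and root subgroups}
\label{ProofSection}

\sus{The $SL_2$ calculation}\label{sl2}

Let $\beta$ be a positive root such that $\la$ and $\mu=\la+\cb$ are
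dominant, and put $m=\langle\beta,\la\rangle\ge0$. For
$(a,b,c)\in Y_{m+1}$ set, following \cite[Example 2.2]{KWWY},
$$
g(a,b,c)=\begin{pmatrix} f & bz^{-1}\\ -cz^{-m-1} & 1-az^{-1}\end{pmatrix},
\qquad f=\sum_{l=0}^{m+1}a^lz^{-l}.
$$
The determinant is $1+(bc-a^{m+2})z^{-m-2}=1$, so
$g(a,b,c)\in L^{<0}SL_2$.

\begin{lemma}
The map $\phi_\beta\circ g$ is a closed embedding
$Y_{m+1}\to L^{<0}G\cap H$ sending $0$ to $1$. Its image $X$ is stable
under rotations, and $X\cdot\la\subseteq\bG_\mu$.
\end{lemma}

\begin{proof}
The conjugation $x\mapsto z^{-\la}xz^\la$ corresponds under $\phi_\beta$
to multiplying the upper right entry by $z^{-m}$ and the lower left
entry by $z^m$. This keeps $g(a,b,c)$ in $L^{<0}SL_2$, so $X\subset H$.
A rotation replaces $(a,b,c)$ by $(s^{-1}a,s^{-1}b,s^{-m-1}c)$.

The products of entries $g_{22}^2$, $g_{12}g_{22}$, $g_{21}g_{22}$ are
invariant under $\pm1$, so they are pulled back by $\phi_\beta$ from
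regular functions on $G$. Evaluated at $g(a,b,c)$, their coefficients of
$z^{-1}$, $z^{-1}$, $z^{-m-1}$ respectively are $-2a$, $b$, $-c$. Thus
$a,b,c$ are pulled back from regular functions on $G(K)$, and our map is
a closed embedding.

On the dense subset $b\ne0$ we have
$$
g(a,b,c)=
\begin{pmatrix}1&0\\ (z-a)/b&1\end{pmatrix}
\begin{pmatrix}0&b\\ -1/b&0\end{pmatrix}
\begin{pmatrix}z&0\\ 0&z^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\ zf/b&1\end{pmatrix}.
$$
Let the factors act on the point $\la$ through $\phi_\beta$. The last
one fixes it, because $z^m\cdot zf/b\in O$. The third moves it to
$\la+\cb=\mu$. The first two lie in $SL_2(O)$. So a dense subset of
$X\cdot\la$ lies in $\GG_\mu$.
\end{proof}

\sus{The proof of Theorem A}\label{main}

In the next statement $G$ may be of any type.

\begin{theorem}
Let $\la<\mu$ be dominant, and suppose we are in one of two cases:
\begin{enumerate}
\item $\mu-\la=\ca_i$. Put $Y=Y_{\la_i+1}\simeq\kk^2/(\Z/(\la_i+2))$.
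\item $\mu-\la=\ct_J$ for a connected $J$, and $\la_j=0$ for all
$j\in J$. Put $Y=\bO_{\min}(\fg_J)$.
\end{enumerate}
Then $\la$ has an open neighborhood in $\bG_\mu$ isomorphic to
$N\times Y$, which meets $\GG_\la$ in $N\times\{0\}$. Moreover, as
varieties,
$$
(L^{<0}G\cdot\la)\cap\bG_\mu\simeq Y .
$$
\end{theorem}

\begin{proof}
(1) Take $X$ from Lemma \ref{sl2} with $\beta=\al_i$. Its dimension is
$2=\langle2\rho,\ca_i\rangle$, so the Chart Lemma applies.

(2) The elements $e\in Y$ are nilpotent, so we have a morphism
$$
Y\to L^{<0}G,\qquad e\mapsto\exp(z^{-1}e)=1+ez^{-1}+\cdots .
$$
It is a closed embedding, since $e$ is recovered as a coefficient. Its
image $X$ contains $1$, and is stable under rotations because $Y$ is a
cone. By the hypothesis on $\la$, the element $z^\la$ commutes with
$G_J(K)$. Hence $X\subset H$, the group $G_J$ fixes the point $\la$, and
$e\mapsto\exp(z^{-1}e)\cdot\la$ is $G_J$-equivariant. For a suitable
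scaling of $e_J$ we have $\exp(z^{-1}e_J)=\phi_{\theta_J}(g(0,1,0))$, so
by Lemma \ref{sl2} this map sends $e_J$ into $\bG_\mu$. The orbit of
$e_J$ is dense in $Y$, and therefore $X\cdot\la\subseteq\bG_\mu$. By
\eqref{dimmin}, $\dim X=\langle2\rho,\mu-\la\rangle$, and the Chart
Lemma applies again.
\end{proof}

If $G$ is simply laced, Theorem \ref{Stem} puts every minimal
degeneration in one of these two cases. Since $N$ is an affine space and
$G(O)$ is transitive on $\GG_\la$, Theorem A is proved.

\se{Smooth locus}\label{SmoothSection}

\sus{} We finish with Corollary B, for $G$ of any type.

\begin{proof}[Proof of Corollary B]
The singular locus of $\bG_\mu$ is closed and $G(O)$-stable. By
\ref{facts}(a) it suffices to show that it contains each $\la$ with
$\mu\leadsto\la$. By Theorem \ref{Stem}, $\mu-\la$ is a positive coroot
$\cb$. Lemma \ref{sl2} and the open embedding $H\to\GG$ give an
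embedding $Y_{m+1}\to\bG_\mu$ sending $0$ to $\la$. It is
$T$-equivariant for the action
$$
t\cdot(a,b,c)=(a,\ \beta(t)b,\ \beta(t)^{-1}c).
$$
The equation $bc=a^{m+2}$ has no linear term, so $\partial/\partial a$
gives a nonzero $T$-invariant tangent vector to $\bG_\mu$ at $\la$.

The fixed locus of a torus acting on a smooth variety is smooth, and its
tangent space at a point consists of the invariant tangent vectors
\cite{Iv}. So if $\la$ were a smooth point, it would not be an isolated
fixed point of $T$. But it is the only fixed point in the open set
$z^\la L^{<0}G\cdot0$: an element of $L^{<0}G$ commuting with $T$ is a
morphism $\A^1\to T$, hence is constant and equal to $1$.
\end{proof}

\end{document}
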